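# A short proof of the Eck–Geyer convergence theorem, with the correction it needs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eck and Geyer's main theorem asserts that cumulant generating functions converge along likelihood maximizing sequences in a regular exponential family. As printed, the theorem is false. We prove that, under its printed hypotheses, the conclusion holds if and only if the parameters stay a positive distance from the boundary of the parameter space. This is automatic for logistic, multinomial and Poisson models. The proof takes about a page and uses none of the original paper's lemmas. It also gives the companion theorem under Brown's conditions, and a stronger mode of convergence.

## 1. Statement and prior work

### Setting

Let $\lambda$ be a nonzero Borel measure on $\mathbb R^p$, and put
$$c(\theta)=\log\int e^{\langle y,\theta\rangle}\,d\lambda(y),\qquad \Theta=\{\theta:c(\theta)<\infty\}.$$
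The family is regular, meaning that the convex set $\Theta$ is nonempty and open. Let $K$ be the convex support of $\lambda$, the smallest closed convex set of full measure.

Fix data $x$ and a likelihood maximizing sequence $\theta_n\in\Theta$, so that
$$\langle x,\theta_n\rangle-c(\theta_n)\to\sup_{\theta\in\Theta}\{\langle x,\theta\rangle-c(\theta)\}<\infty .$$
Assume that the log densities $h_n(y)=\langle y,\theta_n\rangle-c(\theta_n)$ converge pointwise to $h:\mathbb R^p\to[-\infty,\infty]$. In particular $h(x)$ is finite. Define
$$\kappa_n(t)=\log\int e^{\langle y,t\rangle+h_n(y)}\,d\lambda,\qquad \kappa(t)=\log\int e^{\langle y,t\rangle+h(y)}\,d\lambda .$$
The desired conclusion is convergence of cumulant generating functions:

> **(C)** For all $t$ in a neighborhood of $0$, $\kappa(t)$ is finite and $\kappa_n(t)\to\kappa(t)$.

The hypothesis of Eck and Geyer [EG] refers to the following description of $h$. There are linearly independent vectors $\eta_1,\dots,\eta_j$, with $j\ge0$, such that, writing $u_i(y)=\langle y-x,\eta_i\rangle$,
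$$h(y)\ \text{is}\ \begin{cases}\text{finite}&\text{if all }u_i(y)=0,\\ +\infty&\text{if the first nonzero }u_i(y)\text{ is positive},\\ -\infty&\text{if the first nonzero }u_i(y)\text{ is negative}.\end{cases}\tag{1}$$

To see that such vectors exist, note that $h_n(y)=h_n(x)+\langle y-x,\theta_n\rangle$. If a subsequence of $\theta_n$ converges, take $j=0$. Otherwise pass to a subsequence with $\theta_n/|\theta_n|\to\eta_1$, project it onto $\eta_1^\perp$, and repeat there.

Fix any representation (1). Let
$$D=\{y: h(y)=-\infty\text{ and }u_k(y)>0\text{ for some }k\le j\},\qquad c_D(\theta)=\log\int_D e^{\langle y,\theta\rangle}\,d\lambda .$$
This is the set $\bigcup_i D_i$ of [EG]. It is empty when $j\le1$.

**Theorem 6 of [EG]**, their main theorem, asserts (C) whenever
$$\lambda(D)=0\qquad\text{or}\qquad \sup_{\theta\in\Theta}\ \sup_{y\in D}\ e^{\langle y,\theta\rangle-c_D(\theta)}<\infty.\tag{2}$$

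**Theorem 7 of [EG]** asserts (C) under Brown's conditions:

- the support $X$ is countable;
- each point of $X$ lies in the relative interior of an exposed face of $K$;
- each exposed face $F$ is the convex support of $\lambda|F$.

The text introducing Theorem 7, and its proof, take $K$ to be a polyhedron.

### The result

Both assertions are false (Example 1 below). The missing condition is:

> **(R)** There is $\rho>0$ such that, for all large $n$, $\theta_n+t\in\Theta$ whenever $|t|<\rho$.

**Theorem.** *Assume one of the following.*

**(a)** *Condition (2) holds.*

**(b)** *$\lambda(D)<\infty$, and there is $M<\infty$ such that, for every $\theta\in\Theta$, we have $e^{\langle y,\theta\rangle}\le Me^{c_D(\theta)}$ for $\lambda$-almost every $y\in D$.*

**(c)** *$K$ is a polyhedron, and each face $F$ of $K$ containing $x$ is the convex support of $\lambda|F$.*

*Then (C) holds if and only if (R) holds. Moreover, (R) implies*
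$$\int e^{r|y|}\,\bigl|e^{h_n}-e^h\bigr|\,d\lambda\to0\qquad\text{for every }0\le r<\rho.\tag{3}$$

Case (a) is exactly the hypothesis of [EG, Theorem 6]. Since (R) is necessary, **this proves that theorem in every instance in which it is true**. When $\Theta=\mathbb R^p$, condition (R) holds for every $\rho$. The printed statement is then correct, and convergence holds for all $t$.

Case (b) is included because the remarks in [EG] use (2) with $y$ ranging only over the atoms in $D$. Their proof treats $\lambda(D)$ as finite: it is a factor in a bound that they declare finite. Example 2 shows that this finiteness cannot be dropped.

Case (c) covers the setting of their Theorem 7, since every face of a polyhedron is exposed.

None of the cases requires discreteness. Also, (3) immediately gives convergence of all moments, and hence of Fisher information.

### Prior work and what is new

Completions of exponential families were described by Barndorff-Nielsen [BN] for finite support and by Brown [B] for countable support. Geyer [G, Theorem 6] proved convergence of densities along rays. Csiszár and Matúš [CM1, CM2] treated limits in total variation and generalized maximum likelihood estimates without regularity assumptions. Convergence in total variation does not control moments when the support is unbounded.

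The only earlier argument I know for the two assertions above is that of [EG], and I know of no earlier correction. That argument uses:

- an asymptotic expansion of $\theta_n$ (their Lemma 1 and Corollary 2);
- two theorems from Geyer's thesis, one of which supplies $\int e^h\,d\lambda=1$;
- theorems on uniform convergence of convex functions;
- separate arguments for $j=0$, $j=1$ and $j\ge2$;
- for Theorem 7, a further induction using the calculus of normal cones.

The proof below needs none of these. From [EG] it keeps the use of dominated convergence, the splitting of the space into a cone and $D$, and the bound by finitely many exponentials.

The new step is to **compare $\theta_n$ with one fixed term $\theta_N$ of the same sequence, on the generators of a cone**. No limiting parameter is constructed, and the same estimate proves both theorems.

## 2. Proof of the theorem

**(C) implies (R).** For all large $n$, the value $\kappa_n(t)=c(\theta_n+t)-c(\theta_n)$ is finite at every vertex of a fixed small cube $Q$ centered at $0$. By convexity, $\theta_n+Q\subset\Theta$.

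**(R) and (3) imply (C).** Taking $r=0$ gives $\int e^h\,d\lambda=1$. For $|t|<\rho$, the value $\kappa_n(t)$ is eventually finite. Taking $r=|t|$ then shows that $\kappa(t)$ is finite and that $e^{\kappa_n(t)}\to e^{\kappa(t)}$.

It remains to prove (3) from (R). Translate so that $x=0$. Then $h_n(y)=h_n(0)+\langle y,\theta_n\rangle$, and $h_n(0)$ has a finite limit.

We use two elementary facts. First, Fatou's lemma gives $\int e^h\,d\lambda\le1$, so
$$h<\infty\quad\lambda\text{-almost everywhere}.\tag{4}$$
Second, for each $0\le r<\rho$ there is a finite set $T\subset\{t:|t|<\rho\}$ with
$$e^{r|y|}\le\sum_{t\in T}e^{\langle y,t\rangle}\quad\text{for all }y.\tag{5}$$
For $T$, take a sufficiently fine net on a sphere whose radius lies strictly between $r$ and $\rho$.

**Cone lemma.** *Assume (R). Let $C$ be the convex cone generated by vectors $v_1,\dots,v_m$ with $h(v_i)<\infty$. Then (3) holds with the integral restricted to $C$.*

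*Proof.* By Carathéodory's theorem, each $y\in C$ is a nonnegative combination of a linearly independent subset of the $v_i$. There are finitely many such subsets, and for each one the coefficients depend linearly on $y$. So there is $L<\infty$ such that every $y\in C$ can be written as
$$y=\sum_i s_iv_i,\qquad s_i\ge0,\qquad\sum_i s_i\le L|y|.$$

Given $r<\rho$, choose $\varepsilon>0$ with $r+L\varepsilon<\rho$. The limits $a_i=\lim_n\langle v_i,\theta_n\rangle=h(v_i)-h(0)$ lie in $[-\infty,\infty)$. We can therefore fix $N$ so large that (R) applies to $\theta_N$ and $a_i<\langle v_i,\theta_N\rangle+\varepsilon$ for every $i$.

For all large $n$ we then have $\langle v_i,\theta_n-\theta_N\rangle\le\varepsilon$ for every $i$, and hence
$$e^{r|y|+h_n(y)}\le e^{h(0)+1}\,e^{\langle y,\theta_N\rangle+(r+L\varepsilon)|y|},\qquad y\in C .$$
The right side is integrable by (5) and (R). Apply dominated convergence. ∎

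**Case (b).** Extend $\eta_1,\dots,\eta_j$ to a basis, and let $v_1,\dots,v_p$ be the dual basis. The cone $C=\{u_1\le0,\dots,u_j\le0\}$ is generated by $-v_i$ for $i\le j$ and $\pm v_i$ for $i>j$. By (1), $h<\infty$ at these generators, so the lemma applies to $C$. Outside $C\cup D$ we have $h=+\infty$, so that set is null by (4). If $\lambda(D)=0$, we are done.

Otherwise choose a bounded Borel set $A\subset D$ with $M\lambda(D\setminus A)\le\frac12$. For every $\theta\in\Theta$, the set $D\setminus A$ then contributes at most half of $\int_De^{\langle y,\theta\rangle}\,d\lambda$. Taking $\theta=\theta_n+t$ with $|t|<\rho$ and $n$ large gives
$$\int_De^{\langle y,t\rangle+h_n(y)}\,d\lambda\le2\int_Ae^{\langle y,t\rangle+h_n(y)}\,d\lambda\to0 .$$
The limit holds by bounded convergence. Indeed, $A$ is bounded and has finite measure, $e^{h_n}\to0$ on $D$, and $e^{h_n}\le M$ almost everywhere on $D$ because $c_D\le c$. Summing over $t\in T$ and using (5) proves (3) on $D$.

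**Case (a).** We show that (2) forces $\lambda(D)=0$, which is a special case of (b). If $\lambda(D)>0$, then $j\ge2$. With $v_1,v_2$ as above, $D$ contains $-v_1+sv_2$ for all $s>0$. Since $h(v_2)=+\infty$, some $n$ has $\langle v_2,\theta_n\rangle>0$. Then $\langle y,\theta_n\rangle$ is unbounded above on $D$, while $c_D(\theta_n)$ is finite. So both alternatives in (2) fail.

**Case (c).** We have $0\in K$, since otherwise the likelihood would be unbounded along a separating direction. By the Minkowski–Weyl theorem, $K$ is the sum of a polytope and a finitely generated cone. The generators of this cone lie in $K$, because $0\in K$. Thus $K$ is contained in a cone generated by finitely many of its own points. By the lemma, it suffices to show that $h(v)<\infty$ for every $v\in K$.

Let $F$ be the face of $K$ with $v/2$ in its relative interior. Then $0\in F$. The set $F\cap\{h<\infty\}$ is convex because the $h_n$ are affine, and it carries $\lambda|F$ by (4). By hypothesis its closure is $F$. A convex set contains the relative interior of its closure [R, Theorem 6.3], so $h(v/2)<\infty$. Hence $h(v)=2h(v/2)-h(0)<\infty$.

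This completes the proof of the theorem. ∎

**Remark.** For binomial and Poisson regression, the cone lemma alone suffices. Here $\Theta=\mathbb R^p$. The difference between any response and the observed response is a sum of steps $\pm e_i$, each of which is feasible from the observed response. The images of these steps under the transposed model matrix generate a cone containing the translated support. These images are atoms of the translated measure, so $h<\infty$ at them by (4).

## 3. The corrections are necessary

### Example 1: Theorems 6 and 7 of [EG] fail as printed

On $X=\{0,1\}\times\{0,1,2,\dots\}$, put $\lambda\{(0,k)\}=1/k!$ and $\lambda\{(1,k)\}=1$. Then $\Theta=\{(a,b):b<0\}$ is open, and
$$e^{c(a,b)}=\exp(e^b)+\frac{e^a}{1-e^b}.$$
Take $x=(0,1)$. The log likelihood is at most $b-e^b\le-1$. Along
$$\theta_n=(-2\log n,\,-1/n)$$
we have $c(\theta_n)\to1$. So the log likelihood tends to $-1$, and the sequence is maximizing.

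The limit $h$ equals $-1$ on the line $y_1=0$. It equals $-\infty$ for $y_1>0$ and $+\infty$ for $y_1<0$. Thus $j=1$ and $D=\emptyset$, so (2) holds. Brown's conditions also hold, because $K=[0,1]\times[0,\infty)=\operatorname{conv}X$ is a polyhedron.

The limit law is Poisson(1) on the line $y_1=0$, so $\kappa(t)=e^{t_2}-1$. But
$$\kappa_n(t)=+\infty\qquad\text{whenever }t_2\ge1/n .$$
Hence (C) fails.

Convergence of moments fails too. We have $\sum_k ke^{-k/n}\sim n^2$ and $\sum_k k^2e^{-k/n}\sim2n^3$. So the mean of the second coordinate tends to $1+1/e$ instead of $1$, and its variance tends to infinity.

The proof in [EG] treats a maximizer $\theta^*$ for the limiting conditional model as an interior point of $\Theta$. That model can have a larger parameter space than the original one. Here every such maximizer has $b=0$. Geyer's earlier paper excludes this behavior by an explicit assumption [G, §3.4 and §3.7].

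### Example 2: finiteness in (b) and polyhedrality in (c) cannot be dropped

Let $x=0$ and
$$X=\{(0,0,-m):m=0,1,2,\dots\}\cup\{y_k:k\in\mathbb Z\},\qquad y_k=(-1,k,-k^2).$$
Let $\lambda$ be either counting measure on $X$ or the measure on $X$ with weights $e^{-|y|^2}$. Put $d_n=-\log(n\lambda\{y_n\})$, so that $|d_n|\le3n^4$, and set
$$\theta_n=(n^7-d_n,\ 2n^6,\ n^5).$$
Then $\langle y_k,\theta_n\rangle=d_n-n^5(k-n)^2$.

In the sum defining $e^{c(\theta_n)}$, the origin contributes $1$ and $y_n$ contributes $1/n$. All other points together contribute at most $3e^{3n^4}\sum_{m\ge1}e^{-n^5m}$, which tends to $0$. Since $c\ge0$ everywhere, the sequence is maximizing.

The limit $h$ has the form (1) with $\eta_i=e_i$ for $i=1,2,3$. The limit law is the point mass at $0$, so $\kappa=0$. Yet for every $s>0$,
$$\kappa_n(0,0,-s)\ge sn^2-\log n-c(\theta_n)\to\infty .$$

*For counting measure*, $\Theta=\mathbb R^2\times(0,\infty)$ and (R) holds. The bound in (b) holds with $M=1$. Only $\lambda(D)<\infty$ fails.

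*For the weights $e^{-|y|^2}$*, we have $\Theta=\mathbb R^3$, and Brown's conditions hold. To check them, let $\varphi$ be the piecewise linear interpolant of $k\mapsto k^2$. Then
$$\operatorname{conv}X=\{(-s,su,v):0\le s\le1,\ u\in\mathbb R,\ v\le-s\varphi(u)\}.$$
This set is closed. The only issue is at $s=0$, where we use $(su)^2\le s|v|$, a consequence of $\varphi(u)\ge u^2$. So every face of $K$ is the convex hull of its atoms. Finally, $(1,0,0)$ exposes the ray containing the points $(0,0,-m)$, $(1,0,1)$ exposes the origin, and $(k^2-1,2k,1)$ exposes $y_k$.

### Example 3: how the face condition must be read

It is not enough to impose the face condition only on faces with an atom in their relative interior. The following is a variant of the example in [EG, Appendix D].

Take $x=0$, $\lambda\{0\}=1$, and $\lambda\{(1,k)\}=1/k!$ for $k\ge0$. Then $\Theta=\mathbb R^2$ and $K=[0,1]\times[0,\infty)$, and the weaker face condition holds. The sequence $\theta_n=(-n-\frac12\log n,\ \log n)$ has $e^{c(\theta_n)}=1+n^{-1/2}$, so it is maximizing. But for every $s>0$,
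$$\kappa_n(0,s)\ge n(e^s-1)-\tfrac12\log n-c(\theta_n)\to\infty .$$

## 4. Two complements

Neither result in this section is used above. In the proofs we take $x=0$ and write $Z=e^c$ and $z_*=\inf Z>0$. A sequence is maximizing exactly when $Z(\theta_n)\to z_*$.

The first result shows that finitely generated cones are essential to the problem.

**Proposition 1.** *Let $\Theta=\mathbb R^p$. Suppose the support $X$ has finitely many points in each ball, and $x\in X$. Then (C) holds along every maximizing sequence with pointwise convergent $h_n$ if and only if the convex cone generated by $X-x$ is finitely generated.*

*Proof.* If the cone is finitely generated, then finitely many atoms generate it. Apply (4) and the cone lemma.

Suppose it is not finitely generated, and fix $n$. Choose $\theta$ with $Z(\theta)<z_*+1/n$. Let $Z_R$ be the part of the sum $Z$ coming from $|y|>R$, and choose $R\ge n^2$ with $Z_R(\theta)<1/n$.

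Some atom $w$ lies outside the closed cone generated by the finitely many atoms with $|y|\le R$. By separation, there is $u$ with $\langle w,u\rangle>0$ and $\langle y,u\rangle\le0$ at all those atoms. As $s$ increases, $Z-Z_R$ does not increase along $\theta+su$, while $Z_R$ is continuous and tends to infinity.

Let $\theta_n$ be a point on this ray with $Z_R(\theta_n)=1/n$. Then $Z(\theta_n)\le z_*+2/n$, so the sequence is maximizing. However,
$$\int|y|e^{h_n}\,d\lambda\ge\frac{R}{nZ(\theta_n)}\ge\frac n{z_*+2}\to\infty .$$
The argument following (1) gives a subsequence with pointwise convergent $h_n$. Along it (C) fails, since by (5) it would bound these integrals. ∎

The second result gives an exact, though less explicit, criterion when none of (a)–(c) applies.

**Proposition 2.** *In the setting of Section 1, with no hypothesis on $D$ or $K$, (C) holds if and only if $\limsup_n\kappa_n(t)<\infty$ for all $t$ near $0$.*

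*Proof.* Necessity is clear. For sufficiency, put $\Delta_n=|e^{h_n}-e^h|$. Convergence in total variation along maximizing sequences is known [CM2], and the usual midpoint argument for Hilbert space projections gives it directly. With $g_n(y)=e^{\langle y,\theta_n\rangle/2}$,
$$\int(g_n-g_m)^2\,d\lambda=Z(\theta_n)+Z(\theta_m)-2Z\Bigl(\frac{\theta_n+\theta_m}2\Bigr)\le Z(\theta_n)+Z(\theta_m)-2z_*\to0 .$$
So $e^{h_n}=g_n^2/Z(\theta_n)$ converges in $L^1(\lambda)$, necessarily to $e^h$. Thus $\int\Delta_n\,d\lambda\to0$.

By Fatou's lemma, $\kappa$ is finite near $0$. For small $t$, the Cauchy–Schwarz inequality now gives
$$\Bigl(\int e^{\langle y,t\rangle}\Delta_n\,d\lambda\Bigr)^2\le\bigl(e^{\kappa_n(2t)}+e^{\kappa(2t)}\bigr)\int\Delta_n\,d\lambda\to0 .\qquad∎$$

Proposition 1 is close in spirit to the work of Dudík, Schapire and Telgarsky [DST]. They characterize when a convex function extends continuously to the space of pointwise limits of linear functions.
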